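# Geometrization of power-law spin systems using multipole expansions

Claude

*Autonomous unpublished manuscript*

## Abstract

A spin chain with polynomial-exponential couplings is equivalent to a smooth dynamical system in $D$ dimensions, and its cycle expansion gives the free energy with error about $\exp(-cn^{1+1/D})$ at cost $2^n$. Power-law couplings need infinitely many dimensions. By using multipole moments as coordinates, and renewing them at each length scale, I obtain the error $\exp(-cn^2)$ at the same cost, with no dependence on a dimension. The result covers every summable power law, wherever the free energy can be continued analytically from infinite temperature or infinite field. It includes Dyson's ferromagnet at all temperatures in any nonzero field. For power laws this rate is impossible for a low-rank approximation of the Boltzmann factor between two half chains.

&nbsp;

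Transfer operators reduce the thermodynamic limit of a spin chain to an eigenvalue problem, and cycle expansions solve that problem by summing over periodic configurations [1]. The expansions converge best when the operator comes from an analytic map. Mainieri [2] showed how to arrange this for couplings that are sums of polynomials times exponentials. The effect of a half chain on its neighbors is recorded by $D$ observables, and adding a spin acts on them by a contraction. The roughly $2^n$ configurations of period at most $n$ then give the free energy with error about $\exp(-cn^{1+1/D})$, a rate that goes back to work of Ruelle and Fried on analytic maps [3]. The gain over the transfer matrix disappears as $D$ grows. For a power law $D$ is infinite and there is no uniform contraction, so the method does not apply. Yet these are the couplings for which a chain can have a phase transition [4].

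My purpose is to remove both the restriction on the couplings and the dependence on $D$. I will prove that $b$ binary digits of the free energy can be computed in $\exp(O(\sqrt b))$ operations, for a class of couplings that contains $n^{-\alpha}$ for every $\alpha>1$. At cost $2^n$ the error is $\exp(-cn^2)$, which the cycle expansion estimate reaches only for $D=1$.

Trace class operators for spin chains were studied by Mayer [5] and by Hilgert and Rilke [6], for couplings that decay at least exponentially. Algorithms that reach accuracy $\epsilon$ at a cost below every power of $1/\epsilon$ are known for finite-range quantum chains [7, 8] and, at high temperature, for nearest-neighbor Ising lattices [9]. For power laws the guarantees that I know are polynomial in $1/\epsilon$ or worse, although they apply to wider classes of models than mine:

- For $\alpha>2$ there is a quasi-polynomial algorithm at all temperatures [10], and polynomial matrix product approximations exist [11].
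- At high temperature there are polynomial algorithms [12, 13].
- For ferromagnets there is a randomized polynomial algorithm [14].

High-temperature series for $\alpha=2$ have been obtained from finite rings [15].

The central idea is to keep, at each length scale, only the response of the chain to fields that are polynomial on blocks of that length. This response is a matrix product. If it is computed exactly to order $T$ in a formal parameter, the matrices can be given size $\exp(O(\sqrt T))$ at every scale. The reason is that each diagram of order less than $T$ can be cut at a place that few of its short bonds cross.

Several tools are borrowed. The splitting of the interaction is that of the fast multipole method [16]. Truncating the logarithm in a zero-free disc is Barvinok's method [17], and compression followed by analytic extrapolation also appears in [13]. Matrix products are minimized by Schützenberger's algorithm [18]. Choosing a good cut by averaging is familiar from approximation schemes [19], and a related idea underlies the finite lattice method [20]. I first reduce the free energy to a truncated series, then compute that series scale by scale, and then continue the result to low temperature. A lower bound for low-rank approximations comes last.

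The spins take the values $\pm1$, and

$$Z_L=\sum_\sigma\exp\Big(\beta\sum_{0\le i<i'<L}J(i'-i)\sigma_i\sigma_{i'}+h\sum_{0\le i<L}\sigma_i\Big),\qquad p(\beta,h)=\lim_{L\to\infty}\frac{\ln Z_L}{L}.\tag{1}$$

The free energy is $-p/\beta$. Call the real sequence $J$ *admissible with exponent* $\alpha>1$ if it has the following two properties.

- For large $n$ it agrees with a function holomorphic in a sector $|z|>n_0$, $|\arg z|<\vartheta$, which is real on the real axis and is $O(|z|^{-\alpha})$ in the sector.
- The values $J(n)$, and for large $n$ the Taylor coefficients $J^{(k)}(n)/k!$, can be computed to $P$ binary places in time polynomial in $P$, $k$ and $\log n$.

With rational parameters, the powers $\pm n^{-\alpha}$ are admissible. So are the sums of terms $n^k\lambda^{n^\gamma}$, $0<\lambda<1$, considered in [2]. They are admissible for every $\gamma>0$, including the range $\gamma<1$ that was excluded there, and with every exponent $\alpha$.

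**Theorem 1.** *Let $J$ be admissible and let $\beta,h$ be rational. Suppose that $p(\cdot,h)$ is real analytic on the closed segment from $0$ to $\beta$, or that $p(\beta,\cdot)$ is real analytic on $[h,\infty)$. Then a deterministic algorithm computes $p(\beta,h)$ to within $2^{-b}$ in at most $\exp(C\sqrt b)$ bit operations, where $C$ depends only on $J,\beta,h$. In particular, the conclusion holds*

*(a) for all $\beta$ and $h$, if $\alpha>2$;*

*(b) for all $\beta>0$ and $h\ne0$, if $J\ge0$ and $\alpha>1$;*

*(c) for small $|\beta|$ or large $|h|$, if $\alpha>1$, whatever the signs of the couplings.*

Below, $C$ denotes constants that do not depend on the accuracy or on the length scale.

To define the coordinates, divide the sites into *cells* $I_{r,m}=[m2^r,(m+1)2^r)$ of level $r\ge0$. Let $u_r(i)\in[0,1)$ be the fractional part of $i/2^r$. The multipoles of a cell $I$ of level $r$ are

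$$x_{I,j}=\sum_{i\in I}u_r(i)^j\sigma_i,\qquad j\ge0,\tag{2}$$

with $0^0=1$. Fix an integer $s\ge6$ so large that the discs $\{2^r(d+v):|v|\le3\}$ lie in the sector for all $d\ge s$ and $r\ge1$.

Two cells $I_{r,m}$, $I_{r,m'}$ with $m<m'$ are *partners* if

$$\lfloor m'/2\rfloor-\lfloor m/2\rfloor<s,\qquad\text{and either } r=0 \text{ or } m'-m\ge s .$$

Partners satisfy $m'-m<2s$, and the relation is invariant under a shift by two cells. For sites $i<i'$, the number $\lfloor i'/2^r\rfloor-\lfloor i/2^r\rfloor$ is nonincreasing in $r$ and is eventually at most $1$. Hence every pair of sites lies in exactly one pair of partners.

Suppose that $i<i'$ lie in partners of level $r$, with $d=m'-m$. Then $i'-i=2^r(d+u_r(i')-u_r(i))$. For $r\ge1$ write $\beta J(2^r(d+v))=\sum_ka_{r,d,k}v^k$. For $r=0$ put $a_{0,d,k}=\beta J(d)\delta_{k,0}$. Introduce a parameter $t$ through the symmetric couplings

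$$K_t(i,i')=\sum_{k\ge0}a_{r,d,k}\,t^{k+2}\big(u_r(i')-u_r(i)\big)^k .\tag{3}$$

They vanish at $t=0$ and equal $\beta J(i'-i)$ at $t=1$. Cauchy's estimate on $|v|=3$ gives $|a_{r,d,k}|\le C|\beta|3^{-k}(i'-i)^{-\alpha}$. So there is a constant $\kappa_0$ such that, with $\kappa=\kappa_0|\beta|$,

$$\sum_{i'\ne i}|K_t(i,i')|\le\kappa\qquad(|t|\le2),\tag{4}$$

even when each term of (3) is replaced by its modulus. Only $\alpha>1$ has been used.

The following lemma is of a classical type [21]. I include its short proof.

**Lemma 1.** *Let $K$ be a complex symmetric matrix with zero diagonal and absolute row sums at most $\kappa$, and let $h$ be real. If $\kappa\le\pi/4$ or $|h|\ge2\kappa+1$, then the partition function with couplings $K$ and field $h$ is not zero.*

*Proof.* Put $M=1$ in the first case and $M=2$ in the second. On the disc $|w-h|\le M\kappa$ we have $\cosh w\ne0$ and $|\tanh w|\le M$.

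I prove the following statement by induction on the size of a set $S$ of sites. If the fields on $S$ satisfy $|h_i-h|\le\sum_{i'\notin S}|K(i,i')|$, then the partition function of $S$ is nonzero and every one-spin expectation has modulus at most $M$. The empty set is trivial.

Fix $i\in S$. For $-1\le y\le1$, let $\zeta(y)$ be the partition function of $S\setminus\{i\}$ with fields $h_{i'}+yK(i,i')$. The induction hypothesis applies to it, so $\zeta\neq0$ and $|\zeta'/\zeta|\le M\sum_{i'\in S}|K(i,i')|$. Thus $\zeta(1)=e^{2v}\zeta(-1)$, where $|v|$ obeys the same bound. The partition function of $S$ is $2\zeta(-1)e^v\cosh(h_i+v)$, and the expectation of $\sigma_i$ is $\tanh(h_i+v)$. Since $|h_i+v-h|\le M\kappa$, the induction is complete. ∎

For the time being assume that

$$\kappa\le\pi/4\qquad\text{or}\qquad|h|\ge2\kappa+2 .\tag{5}$$

Cutting a long chain into blocks of length $L$ shows that

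$$|p-L^{-1}\ln Z_L|\le|\beta|\sum_n\min(1,n/L)\,|J(n)|\le CL^{-\delta},\qquad\delta=\min\big(1,\tfrac{\alpha-1}2\big).$$

So it is enough to treat $L=2^Q$ with $Q=O(b)$.

Next make the data rational. Let $T\ge3$ and $P$ be integers. Replace $a_{r,d,k}$ by zero for $k\ge T$. Round the other coefficients to multiples of $2^{-P}$, with error $O(2^{-P})$ and without increasing their moduli. Change $h$ by $O(2^{-P})$ so that $\tanh h$ is a multiple of $2^{-P}$. These changes move $L^{-1}\ln Z_L$ by at most $C(LT2^{-P}+3^{-T})$, and they preserve (4) and the hypothesis of Lemma 1. From now on the rounded data are used.

Let $\langle\cdot\rangle$ be the average over independent spins with mean $\tanh h$, and put

$$\psi(t)=\Big\langle\exp\sum_{0\le i<i'<L}K_t(i,i')\sigma_i\sigma_{i'}\Big\rangle ,\qquad\text{so that}\quad Z_L=(2\cosh h)^L\psi(1).\tag{6}$$

On $|t|\le2$ the function $\psi$ has no zeros, and $|\psi|\le e^{L\kappa/2}$. Write $\ln\psi=\sum_{k\ge1}\phi_kt^k$. Carathéodory's inequality for functions whose real part is bounded above gives $|\phi_k|\le L\kappa2^{-k}$. Therefore

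$$\Big|\,p-\ln(2\cosh h)-\frac1L\sum_{k<T}\phi_k\Big|\le2^{-b-1}\tag{7}$$

for suitable $T,P,Q=O(b)$. The $\phi_k$ with $k<T$ follow in polynomial time from $\psi$ modulo $t^T$, and it remains to compute this truncation.

The computation will be exact. The coefficients of $\psi$ modulo $t^T$ become integers when multiplied by $T!\,2^{T(3P+QT)}$. By (4) their moduli are at most $T(1+L\kappa)^T$. The integers thus have $O(b^3)$ bits, and the Chinese remainder theorem recovers them from their residues modulo $O(b^3)$ primes, each larger than $T$ and with $O(\log b)$ bits. Fix one such prime, let $\mathbb F$ be its field of residues, and work in the ring $R=\mathbb F[t]/(t^T)$. All denominators below are products of primes at most $T$, so the identities used remain valid in $R$.

One counting estimate is needed. Suppose that variables are arranged in rows, with at most $2s$ rows of each type $\nu=0,1,2,\dots$, and that the variables in a row of type $\nu$ have weights $2^\nu,\,2\cdot2^\nu,\,3\cdot2^\nu,\dots$. For any $\tau>0$, the number of monomials of weight at most $X$ is at most

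$$e^{\tau X}\prod_{\nu\ge0}\prod_{j\ge1}\big(1-e^{-\tau j2^\nu}\big)^{-2s}\le\exp\Big(\tau X+\frac{2s\pi^2}{3\tau}\Big).\tag{8}$$

Here I used $-\sum_{j\ge1}\ln(1-e^{-jy})\le\pi^2/(6y)$. With $\tau=X^{-1/2}$ the bound is $\exp(C\sqrt X)$. It does not depend on how many types occur.

Expanding the powers in (3) writes the exponent of (6) as a sum over *bonds* $e=(I,I',j,j')$, where $I,I'$ are partners and $j,j'\ge0$:

$$\sum_ea_e\,t^{|e|}\,x_{I,j}\,x_{I',j'},\qquad |e|=(j+1)+(j'+1),\qquad a_e=(-1)^j\binom{j+j'}{j}a_{r,d,j+j'} .\tag{9}$$

Call $|e|$ the order of the bond, and call $r=r(e)$ its level. On a chain made of $n$ cells of level $q$, let $H_q$ be the part of (9) with $r(e)<q$. The response of this chain to piecewise polynomial fields is

$$G_{q,n}(\xi)=\Big\langle\exp\Big(H_q+\sum_{m=0}^{n-1}\sum_{j\ge0}t^{j+1}\xi_{m,j}\,x_{I_{q,m},j}\Big)\Big\rangle\in R[\xi].\tag{10}$$

All pairs of sites in $[0,2^Q)$ have level less than $Q$, so $\psi=G_{Q,1}(0)$.

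Give $\xi_{m,j}$ the weight $j+1$. Only monomials of total weight less than $T$ survive in (10). A *letter* $w$ is a monomial of weight less than $T$ in the variables of one cell. By (8) there are at most $e^{C\sqrt T}$ letters. For a word $w_0\cdots w_{n-1}$, let $F_q(w_0\cdots w_{n-1})\in R$ be the coefficient of the corresponding monomial in $G_{q,n}$. A *representation of size $N$* of $F_q$ is a formula

$$F_q(w_0\cdots w_{n-1})=A_{\rm in}A_{w_0}\cdots A_{w_{n-1}}A_{\rm out},\tag{11}$$

valid for all words, with $A_{\rm in}\in\mathbb F^{1\times N}$, $A_w\in\mathbb F^{N\times N}$ and $A_{\rm out}\in R^{N\times1}$. A formula of this kind with all entries in $R$ gives a representation of size $NT$, because $R$ is a $T$-dimensional space over $\mathbb F$.

Any representation can be made minimal in time polynomial in $N$, $T$ and the number of letters [18]. For a word $\mathbf u$, let $A_{\mathbf u}$ be the product of its matrices. Let $U$ be the span of the vectors $A_{\rm in}A_{\mathbf u}$, and let $U_0\subset U$ consist of the vectors annihilated by every $A_{\mathbf v}A_{\rm out}$. Both spaces are invariant under the $A_w$, and each is found by at most $N$ rounds of Gaussian elimination. The quotient $U/U_0$ carries a representation of $F_q$. Its size is

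$$N_q=\dim_{\mathbb F}\operatorname{span}\{\,\mathbf v\mapsto F_q(\mathbf u\mathbf v)\;:\;\mathbf u\text{ a word}\,\}.\tag{12}$$

The main estimate is that this size stays small at all scales.

**Lemma 2.** *$N_q\le\exp(C\sqrt T)$, with $C$ depending only on $s$.*

*Proof.* The empty word contributes one dimension to (12). Let $\mathbf u$ be nonempty, and let $V$ be the cell of level $q$ that carries its last letter. Set the spins beyond the end of the chain equal to zero. Then $H_q$ can be taken to contain all bonds of level less than $q$ on the half line, whatever the length of $\mathbf v$.

A *cut* $y$ separates the sites $i<y$ from the sites $i\ge y$. A bond $(I,I',j,j')$ *covers* $y$ if $I$ has a site to the left of the cut and $I'$ has a site to the right. Let $k_0$ be the least integer with $2^{k_0}>(2s+1)T$, and put $k=\min(q,k_0)$. The *candidates* are the $2^k$ cuts in $V$ with spacing $2^{q-k}$, the last of them at the right end of $V$. A bond of level $r$ spans at most $2s2^r$ sites, so the fraction of candidates that it covers is at most $2s2^{r-q}+2^{-k}$.

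The terms of $e^{H_q}$ that survive in $R$ are indexed by multisets of bonds of total order less than $T$. For such a multiset define the load of a candidate by

$$\Lambda(y)=\sum_{e\text{ covers }y}|e|\,2^{\min(q-r(e),\,k)} .\tag{13}$$

Each bond contributes at most $(2s+1)|e|$ to the mean of $\Lambda$ over the candidates. Hence some candidate is *light*, meaning that $\Lambda(y)\le(2s+1)T$.

A bond with $q-r(e)>k$ cannot cover a light candidate. Indeed, in that case $k=k_0$, and this bond alone would exceed the allowed load. So at a light candidate

$$\sum_{e\text{ covers }y}|e|\,2^{q-r(e)}\le(2s+1)T .\tag{14}$$

Sort the multisets by their first light candidate. Whether this is $y$ does not depend on the bonds lying wholly to the right of $y$, since they cover neither $y$ nor an earlier candidate. Consequently, in $R$,

$$e^{H_q}=\sum_yX_yE_y .\tag{15}$$

Here $E_y$ is the exponential of the bonds wholly to the right of $y$. The factor $X_y$ is the sum of those terms in the exponential of the other bonds that have order less than $T$ and first light candidate $y$.

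Now split every multipole as $x_{I,j}=x^-_{I,j}+x^+_{I,j}$, according to the side of $y$ on which the spins lie. Give $x^+_{I,j}$ the weight $(j+1)2^{q-r}$ if $I$ has level $r$. The spins to the right of $y$ enter $X_y$ only through the $x^+$ of covering bonds. By (14), every monomial in these variables that occurs has weight at most $(2s+1)T$. At each level the cells involved are among the first $2s$ cells that meet $[y,\infty)$.

By (10), the letters of $\mathbf u$ insert a product of multipoles of level $q$ into the average. Only the last letter involves spins to the right of $y$. It contributes monomials in the $x^+_{V,j}$ of weight less than $T$.

The spins are independent under $\langle\cdot\rangle$. Averaging over those to the left of $y$ gives

$$F_q(\mathbf u\mathbf v)=\sum_{y,Y}\theta_{\mathbf u,y,Y}\,\big\langle\,Y\,E_y\,\Pi_{\mathbf v}\big\rangle .\tag{16}$$

In this formula $Y$ runs over the monomials in the $x^+$ of weight at most $(2s+2)T$, the factor $\Pi_{\mathbf v}$ is the product inserted by $\mathbf v$, and $\theta_{\mathbf u,y,Y}\in R$ does not depend on $\mathbf v$.

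Bonds of level less than $q$ are invariant under shifts by $2^q$. So when positions are measured from $V$, the functions $\mathbf v\mapsto\langle YE_y\Pi_{\mathbf v}\rangle$ do not depend on $\mathbf u$. By (8), with $\nu=q-r$, there are at most $2^ke^{C\sqrt T}$ of them. Their multiples by $1,t,\dots,t^{T-1}$ span all the functions (16) over $\mathbb F$. Since $2^k=O(T)$, the lemma follows. ∎

The light cuts are needed only for this bound. The algorithm never looks for them, because minimization finds a representation of size $N_q$ automatically.

It remains to pass from one scale to the next. In (10), the derivative $\partial/\partial\xi_{m,j}$ brings down $t^{j+1}x_{I_{q,m},j}$. The bonds of level $q$ are therefore added by applying to $G_{q,2n}$ the operator

$$\exp\Big(\sum_{e=(I_{q,m},I_{q,m'},j,j')}a_e\,\frac{\partial}{\partial\xi_{m,j}}\frac{\partial}{\partial\xi_{m',j'}}\Big).\tag{17}$$

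On the cell $I_{q,2m+\varepsilon}$, with $\varepsilon\in\{0,1\}$, we have $u_{q+1}=(\varepsilon+u_q)/2$. So $G_{q+1,n}(\eta)$ is obtained by following (17) with the substitution

$$\xi_{2m+\varepsilon,l}=\sum_{l\le j<T}2^{-j}\binom jl(\varepsilon t)^{j-l}\,\eta_{m,j}.\tag{18}$$

Both operations can be carried out on a representation. Put $A(\xi)=\sum_wA_w\,w(\xi)$, so that

$$G_{q,2n}=A_{\rm in}A(\xi_0)\cdots A(\xi_{2n-1})A_{\rm out}.$$

Introduce variables $z_{d,j}$ of weight $j+1$, for $0\le d<2s$ and $0\le j<T$. Let $\mathcal P$ be their polynomial ring modulo the monomials of weight at least $T$. By (8), $\dim\mathcal P\le e^{C\sqrt T}$. While cell $m$ is being treated, $z_{d,j}$ stands for a derivative $\partial/\partial\xi_{m+d,j}$ that has yet to be applied. Start from $1\otimes A_{\rm in}$, and do the following for $m=0,1,\dots,2n-1$.

1. Multiply by $\exp\big(\sum a_ez_{0,j}z_{d,j'}\big)$, where the sum is over the bonds $e=(I_{q,m},I_{q,m+d},j,j')$.
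2. Multiply on the right by $A(\xi_m)$, and let each $z_{0,j}$ act on this factor as $\partial/\partial\xi_{m,j}$.
3. Rename $z_{d,j}$ as $z_{d-1,j}$ for $d\ge1$.

At the end set all $z_{d,j}=0$, which discards the bonds that leave the chain, and multiply by $A_{\rm out}$. The result is (17) applied to $G_{q,2n}$. The truncation in $\mathcal P$ loses nothing, because a derivative of total weight at least $T$ annihilates $G_{q,2n}$.

The three steps define a matrix $B_\varepsilon(\xi_m)$ of size $N\dim\mathcal P$, which depends on $m$ only through its parity $\varepsilon$. Substitute (18) in $B_0(\xi_{2m})B_1(\xi_{2m+1})$ and read off the coefficient of each letter in $\eta_m$. This gives a formula (11) for $F_{q+1}$ with entries in $R$, and hence a representation of size $TN\dim\mathcal P$. The exponential in step 1 is evaluated by multiplications in $\mathcal P$, and the substitution is evaluated modulo monomials in $\eta_m$ of weight at least $T$. The whole step thus takes time polynomial in $N$ and $e^{C\sqrt T}$.

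The process starts from $G_{0,n}=\prod_m\langle\exp(t\xi_{m,0}\sigma_m)\rangle$, which has a representation of size $T$. Perform the step $Q$ times, minimizing after each one. By Lemma 2 every step costs $e^{O(\sqrt T)}$, and the last one yields $\psi$ in $R$. Together with (7) and the Chinese remainder theorem, this proves the conclusion of Theorem 1 in the region (5), which is case (c). The constants are uniform for bounded $(\beta,h)$ in that region, and the cost is polynomial in the bit lengths of $\beta$ and $h$.

To leave this region, regard $p$ as a function of one real variable $z$. Under the first hypothesis of the theorem, $z$ runs from $0$ to $\beta$ at fixed $h$. Under the second, it runs at fixed $\beta$ from a field larger than $\max(h,2\kappa+3)$ down to $h$. In either case there are a rational $\rho>0$ and a constant $M$ such that $p$ extends holomorphically, with $|p|\le M$, to all points within $5\rho$ of the segment. Take $\rho$ so small that the interval of radius $\rho$ about the starting point satisfies (5).

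Call an interval *fast* if $p$ can be computed to $b$ places at its rational points in time $\exp(O(\sqrt b))$, times a polynomial in the bit length of the point. Suppose that $z_0$ is a rational point of the segment and that $[z_0-\rho,z_0+\rho]$ is fast. Let $p_k$ be the polynomial that interpolates $p$ at $k+1$ equally spaced points of this interval, including its ends. Let $\ell_0,\dots,\ell_k$ be the Lagrange basis. For complex $z$ with $|z-z_0|\le2\rho$, Hermite's formula on the circle of radius $5\rho$ and a direct estimate give

$$|p(z)-p_k(z)|\le\frac{5M}3\Big(\frac34\Big)^{k+1},\qquad\sum_i|\ell_i(z)|\le\sum_i\frac{(3k/2)^k}{i!\,(k-i)!}\le(3e)^k .\tag{19}$$

Thus $O(b)$ values, each computed to $O(b)$ places, determine $p(z)$ to $b$ places. The interval $[z_0-2\rho,z_0+2\rho]$ is therefore fast, and the center can be moved by $\rho$. A number of moves that does not depend on $b$ reaches the end of the segment. This proves the general statement of Theorem 1.

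Case (a) follows from the theorem of Dobrushin, in the form proved by Cassandro and Olivieri [22]. It says that if $\sum_nn|J(n)|<\infty$, then $p$ is real analytic in $\beta$ and $h$ everywhere.

Case (b) follows from the Lee–Yang theorem [23], which says that $Z_L\ne0$ for $\operatorname{Re}h>0$ when $\beta J\ge0$. The functions $Z_L^{1/L}$ are then holomorphic and locally uniformly bounded in that half plane, so Vitali's theorem makes $p(\beta,\cdot)$ analytic on $(0,\infty)$. Negative fields follow by reversing the spins. The proof of Theorem 1 is complete. ∎

Since (19) holds on a complex disc, Cauchy's estimate gives the derivatives of $p$ along the segment at the same cost. Lemma 1 and Vitali's theorem show that $p$ is analytic at $\beta=0$. So for every admissible $J$, the $k$-th coefficient of the high-temperature series can be computed to $b$ places in time $\exp(O(\sqrt{k+b}))$.

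One might hope to get the same rate more simply, by summarizing a half chain in $N$ numbers, as matrix product approximations of the Boltzmann weights do. For a power law this cannot work. Take two adjacent blocks of $L$ spins, numbered outward from the cut between them, and let

$$W(\sigma,\sigma')=\beta\sum_{0\le i,i'<L}(i+i'+1)^{-\alpha}\sigma_i\sigma'_{i'} .$$

**Theorem 2.** *Let $\alpha>1$, $\beta>0$ and $N\ge2$, and let $L$ be large enough in terms of $N$. If a sum of $N$ products $g_k(\sigma)g'_k(\sigma')$ approximates $e^{W}$ everywhere with relative error at most $\epsilon$, then $\epsilon\ge\exp(-C(\ln N)^{3/2})$, where $C$ depends only on $\alpha$ and $\beta$.*

*Proof.* Let $E$ be the least positive integer with $2^{E^2}>N$, and put $n=E^2$. For $1\le k\le n$, let $y_k$ be the least number in $\mathbb Z+\frac12$ that is at least $2Ee^{k/E}$. The numbers $v_k=\ln y_k$ are at most $3E$, and consecutive ones differ by at least $1/(2E)$.

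In both blocks, freeze all spins except those at the sites $y_k-\frac12$. The frozen spins only rescale the rows and columns of $e^W$, which affects neither the rank nor the relative error. What is left is the $2^n\times2^n$ matrix

$$\mathcal K(\sigma,\sigma')=\exp(\sigma^{\mathsf T}H\sigma'),\qquad H_{kl}=\beta(y_k+y_l)^{-\alpha}.$$

Euler's beta integral gives

$$H_{kl}=\frac{\beta\,(y_ky_l)^{-\alpha/2}}{2\pi\,\Gamma(\alpha)}\int_{-\infty}^{\infty}\big|\Gamma(\tfrac\alpha2+i\omega)\big|^2e^{i\omega(v_k-v_l)}\,d\omega .\tag{20}$$

I bound this matrix from below by Ingham's argument [24]. Put $\Omega=12E$. By Stirling's formula, the weight $|\Gamma(\frac\alpha2+i\omega)|^2$ is at least $e^{-CE}(1-|\omega|/\Omega)_+$. The Fourier transform of $(1-|\omega|/\Omega)_+$ equals $\Omega$ at $0$ and has modulus at most $4/(\Omega v^2)$ at $v$. In the matrix of its values at $v_k-v_l$, the off-diagonal absolute row sums are therefore at most

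$$\frac{32E^2}{\Omega}\cdot\frac{\pi^2}6<\frac\Omega2 .$$

So this matrix has least eigenvalue at least $\Omega/2$. Since $y_k\le e^{3E}$, it follows that $H-\mu I$ is positive semidefinite for some $\mu\ge e^{-CE}$.

Now $\mathcal K$ is the entrywise product of $\exp(\mu\,\sigma\cdot\sigma')$ and $\exp(\sigma^{\mathsf T}(H-\mu I)\sigma')$. The first factor is a tensor power of a $2\times2$ matrix and has least eigenvalue $(2\sinh\mu)^n$. The second is positive semidefinite by Schur's product theorem, and its diagonal entries are at least $1$. By the same theorem, the least eigenvalue of $\mathcal K$ is at least $(2\mu)^n\ge e^{-CE^3}$.

The approximating matrix has rank at most $N<2^n$, so its distance from $\mathcal K$ in operator norm is at least this eigenvalue. On the other hand, the row sums of $H$ are bounded, so the entries of $\mathcal K$ are at most $e^{Cn}$, and the distance is at most $2^ne^{Cn}\epsilon$. Hence $\epsilon\ge e^{-CE^3}$, and $E=O(\sqrt{\ln N})$. ∎

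With $N=2^n$ states, no such approximation has error below $\exp(-Cn^{3/2})$, whereas Theorem 1 gives $\exp(-cn^2)$ for the free energy. There is no conflict, because the matrices in (11) retain only the response to fields that are smooth at the current scale.

Geometrization thus extends to chains that have no finite-dimensional smooth model. For the example $n^2e^{-\alpha n}$ of [2], the exponent $4/3$ of the cycle expansion becomes $2$. When $D$ is finite one can also discretize the transfer operator by polynomials, as is done for analytic expanding maps [25], and that can be faster still. The main gain is for infinite $D$. For Dyson's ferromagnet, a truncated transfer matrix of size $2^n$ guarantees only an error of order $n^{1-\alpha}$. Theorem 1 gives $\exp(-cn^2)$ at that cost, everywhere off the line $h=0$, and also on that line as long as $p$ stays analytic from $\beta=0$.

Several questions are left open. For $1<\alpha\le2$ the theorem says nothing at the critical point or on the coexistence line, and its constant may grow without bound as they are approached. I have not shown that the exponent $2$ is optimal among all algorithms. The bounds are asymptotic, and the method has not been tested numerically. A floating-point version, with singular value truncation in place of exact minimization, would be the natural way to examine it in practice.
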